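# Optimal confidence bounds for ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rankings are increasingly published together with confidence intervals for the ranks, and in long lists these intervals are often too wide to be informative. We ask how much of that width is forced by the data. For $p$ independent normal scores we construct a confidence bound for a rank that is valid, in finite samples, for every configuration of the true scores. We then show that it is nearly the most accurate bound possible for every distribution of true scores at once. No valid competitor does better, even one designed for the distribution in question, if it is restricted to a fraction $(\log p)^{-8}$ of the data. For smooth distributions no such restriction is needed, and we find the exact constants. If $\rho$ true scores fall within each standard error near the item of interest, the best bound with error probability $\gamma$ typically exceeds the true rank by $\rho\{z_\gamma+\pi(\log\rho)^{-1/2}\}$, to second order. Every method based on simultaneous pairwise comparisons, including the standard ones, needs about $\rho(2\log\rho)^{1/2}$ or more. Optimal simultaneous intervals are half as long as Tukey's. The first-order conclusions extend to nonnormal errors with unknown variances.

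## 1. Introduction

A ranking of schools, hospitals, regions or genes is computed from noisy scores, and its readers want to know how far each item might really be from its stated position. Hall and Miller (2010) took the true scores to be a random sample. They showed that the first few places are then typically correct, and they found the depth at which this stops being true. Almost all items in a long list lie beyond that depth. For these items the natural summary is a confidence interval for the rank, and the basic question is how short such an interval can be.

The standard intervals with guaranteed coverage compare an item with each competitor, correct for multiplicity, and count the significant differences. We show that this approach is inefficient by an unbounded factor, and we determine what can be achieved instead.

The reason for the inefficiency is simple. To bound a rank we need to know *how many* competitors lie on each side of an item, but not *which* ones. Identifying them incurs a multiplicity penalty, whereas counting them benefits from averaging. Two examples indicate the size of the effect.

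**Example 1 (A smooth population).** Suppose the true scores have a smooth density and all scores have the same standard error. Let $\rho$ be the expected number of true scores per standard error near a given item, and let $z_\gamma$ be the upper $\gamma$ point of the standard normal distribution. An oracle who knew every other true score would give a bound about $z_\gamma\rho$ places from the empirical rank. We match this to first order. The unavoidable cost of not being the oracle is asymptotic to $\pi\rho(\log\rho)^{-1/2}$ further places. Pairwise methods are worse by a factor of order at least $(\log\rho)^{1/2}$.

**Example 2 (One item ahead of a tied field).** Suppose one item leads $p-1$ equally good competitors by a few standard errors. Pairwise methods cannot exclude that it is almost last. With high probability our bound places it among the first $p^{1/2+o(1)}$.

There is a substantial literature on intervals for ranks. Goldstein and Spiegelhalter (1996) drew attention to the problem. Xie, Singh and Zhang (2009) and Hall and Miller (2009) studied the failure of the ordinary bootstrap near ties. Pairwise procedures are developed by Klein, Wright and Wieczorek (2020), Al Mohamad, Goeman and van Zwet (2022) and Mogstad, Romano, Shaikh and Wilhelm (2024). For recent work see Chandra and Xie (2025) and Neuhof and Benjamini (2026), and for the empirical Bayes view see Gu and Koenker (2023). Hung and Fithian (2019) verify the leading places, and Kim and Ramdas (2025) give locally minimax confidence sets for the identity of the best item. For general ranks, the preprint of Al Mohamad, Goeman and van Zwet notes the lack of a general approach to optimality. We know of no earlier sharp lower bound over all valid procedures.

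Several ingredients of our construction are borrowed. The closest work is that of Brennan, Vinayak and Jamieson (2020), who bound the proportion of normal means beyond a threshold by optimizing over a Kolmogorov–Smirnov neighborhood of the data; see also Cai, Jin and Low (2007) and Ignatiadis and Wager (2022). We use a multiscale neighborhood, in the spirit of Rivera and Walther (2013). The Hellinger modulus as a benchmark comes from Donoho and Liu (1991). Logarithmic rates in normal deconvolution go back to Carroll and Hall (1988). The constant $\pi$ comes from an extremal function of Beurling; see Vaaler (1985).

Section 2 introduces the model and the bound. Section 3 states the results, Section 4 returns to the examples, and Section 5 contains the proofs.

## 2. Model

We observe
$$
X_j=\theta_j+\sigma_jZ_j,\qquad 1\le j\le p, \tag{2.1}
$$
where the $Z_j$ are independent standard normal variables, the $\sigma_j>0$ are known, and $p\ge3$. Write $q=p-1$ and $L=\log p$, and let $\phi$ and $\Phi$ be the standard normal density and distribution function. As in Hall and Miller (2010), small scores are ranked first. The true and empirical ranks of item $i$ are
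$$
r_i=\#\{j:\theta_j\le\theta_i\},\qquad \hat r_i=\#\{j:X_j\le X_i\}.
$$

A statistic $U$, possibly randomized, is an *honest* bound for $r_i$ at level $\gamma$ if
$$
P_\theta(U<r_i)\le\gamma\qquad\text{for every }\theta\in\mathbb R^p. \tag{2.2}
$$
Bounds $U_1,\dots,U_p$ are *simultaneously honest* if $P_\theta(U_i<r_i\text{ for some }i)\le\gamma$ for every $\theta$. Changing the signs of the data turns upper bounds into lower bounds, and the two together give equal-tailed intervals. It therefore suffices to treat upper bounds.

We call a bound *pairwise* if it equals $p-|\mathcal D|$, where $\mathcal D$ is a data-dependent set of items satisfying
$$
P_\theta(\theta_j>\theta_i\text{ for all }j\in\mathcal D)\ge1-\gamma\qquad\text{for every }\theta .
$$
This covers single-step and stepdown procedures alike.

Validity is required for all fixed $\theta$, but we measure accuracy in Hall and Miller's model. Under $P_{G,\tau}$, item $i$ has true score $\tau$, and the other true scores, now written $\Theta_j$, are independent with distribution function $G$. Put
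$$
M_i(t)=\#\{j\ne i:\Theta_j\le t\},
$$
so that $r_i=1+M_i(\tau)$. An oracle who knew the function $M_i$ would report $1+M_i(X_i+z_\gamma\sigma_i)$.

Our bound replaces $M_i$ by the largest count compatible with the data. For a finite signed measure $\mu$, write $f_\mu(x)=\int\phi(x-\eta)\,\mu(d\eta)$. For a bounded or unbounded interval $I$, put $P_\eta(I)=\int_I\phi(x-\eta)\,dx$ and
$$
\Lambda_\mu(I)=\int P_\eta(I)\,\mu(d\eta),\qquad
V_\mu(I)=\int P_\eta(I)\{1-P_\eta(I)\}\,\mu(d\eta).
$$
Given a vector $Y$ of $q$ numbers, let $N(I)$ count those in $I$. Let $\mathcal M(Y)$ be the convex set of nonnegative measures $\mu$ of mass $q$ such that
$$
|N(I)-\Lambda_\mu(I)|\le\{10LV_\mu(I)\}^{1/2}+10L\qquad\text{for all intervals }I. \tag{2.3}
$$
Define
$$
B(Y)=\sup\{\mu(-\infty,0]:\mu\in\mathcal M(Y)\},
$$
with $B(Y)=0$ if $\mathcal M(Y)$ is empty. For $2p^{-3}\le\gamma<1$, set $z=\Phi^{-1}(1-\gamma+p^{-3})$ and
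$$
\hat U_i=\hat U_i(\gamma)=1+B(Y),\qquad
Y_j=\frac{X_j-t_i}{\sigma_j}\quad(j\ne i),\qquad t_i=X_i+z\sigma_i. \tag{2.4}
$$
The bound involves no bandwidth and no assumption about $G$. The quantile $z$ contains essentially no correction for the number of competitors.

## 3. Theoretical properties

**Theorem 1.** *The bound $\hat U_i(\gamma)$ is honest at level $\gamma$. If $\gamma\ge2p^{-2}$, the bounds $\hat U_i(\gamma/p)$, $1\le i\le p$, are simultaneously honest at level $\gamma$.*

Our first optimality result places no condition on $G$. It may have atoms, gaps or heavy tails, and it may depend on $p$. Write $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$, and define
$$
G_\delta(t)=\sup\{G'(t):H^2(f_{G'},f_G)\le\delta\},
$$
where $G'$ ranges over distribution functions. We say that a bound *uses $m$ competitors* if it depends on the data only through $X_i$ and $m$ other scores, selected independently of the data. Every bound uses $q$ competitors.

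**Theorem 2.** *Let all $\sigma_j=1$.*

(a) *There is an absolute constant $C$ such that, with $\delta_p=CL^7/p$, for all $G$, $\tau$ and $t$,*
$$
P_{G,\tau}\{\hat U_i\le1+qG_{\delta_p}(t)\}\ge\Phi(t-\tau-z)-p^{-3}.
$$

(b) *Let $U$ be honest at level $\gamma$ and use $m$ competitors. For all $G$, $u$, $\delta>0$ and $t\ge\tau$,*
$$
P_{G,\tau}(U\le u)\le\Phi\{t-\tau+\Phi^{-1}(\gamma+\varepsilon)\},
$$
*where $\varepsilon=(m\delta)^{1/2}+P\{1+\mathrm{Bin}(q,G_\delta(t))\le u\}$, provided $\gamma+\varepsilon<1$.*

(c) *Fix $\gamma$ and let $p\to\infty$. Uniformly in $G$, $\tau$, $u$ and all honest $U$ that use at most $p/L^8$ competitors,*
$$
P_{G,\tau}(U\le u)\le\max\{\gamma,\;P_{G,\tau}(\hat U_i\le u)\}+o(1).
$$

Parts (a) and (b) identify the best possible bound as $qG_\delta(X_i+z_\gamma)$, up to binomial fluctuations and a power of $\log p$ in $\delta$. Part (c) says that, at the cost of such a power in the number of competitors, one procedure is asymptotically uniformly most accurate for all $G$. The term $\gamma$ in (c) is needed because a bound may simply return $0$ with probability $\gamma$.

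For smooth populations the logarithmic loss disappears, and unequal variances are allowed. From here on $p\to\infty$, the level $\gamma\in(0,1)$ is fixed, and $G$, $\tau$ and the $\sigma_j$ may depend on $p$. Let $\sigma=p^{-1}\sum_j\sigma_j$. Suppose $G$ has a density $g$ on $|x-\tau|\le\sigma L^4$, and put
$$
\rho=p\,\sigma g(\tau),\qquad d=\pi(\log\rho)^{-1/2}.
$$
We assume that, for a constant $C_0$,
$$
C_0^{-1}\le\frac{\sigma_j}{\sigma}\le C_0,\qquad
\sup_{|x-\tau|\le\sigma L^4}\Big|\frac{g(x)}{g(\tau)}-1\Big|=o(L^{-1/2}),\qquad
\frac{\log\rho}{\log L}\to\infty. \tag{3.1}
$$

**Theorem 3.** *Assume (3.1).*

(a) *For each fixed $u>0$,*
$$
\sup_U P_{G,\tau}(U\le r_i+u\rho)=\Phi\Big[\frac{\sigma}{\sigma_i}\{u-d+o(d)\}-z_\gamma\Big], \tag{3.2}
$$
*where the supremum is over all honest bounds at level $\gamma$. The same expansion holds for $U=\hat U_i$.*

(b) *For each $\varepsilon\in(0,1)$, every pairwise bound satisfies*
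$$
P_{G,\tau}\{U\le r_i+(1-\varepsilon)\rho(2\log\rho)^{1/2}\}\le\gamma+o(1).
$$

The oracle satisfies (3.2) with the term $-d$ removed. Thus $\rho d$ places is the exact asymptotic price of honesty.

Next we treat all ranks together. Let $\Theta_1,\dots,\Theta_p$ be a sample from $G$, and let $A$ be a Borel set such that (3.1) holds uniformly for $\tau\in A$. Call item $i$ *regular* if $\Theta_i\in A$, and then put
$$
W_i=p\,\sigma_i\,g(\Theta_i)(2\log p)^{1/2}.
$$

**Theorem 4.** *Fix $\varepsilon\in(0,1)$.*

(a) *With probability tending to 1, $\hat U_i(\gamma/p)-\hat r_i\le(1+\varepsilon)W_i$ for all regular items.*

(b) *If $U_1,\dots,U_p$ are simultaneously honest at level $\gamma$, then with probability at least $1-\gamma-o(1)$ we have $U_i-\hat r_i\ge(1-\varepsilon)W_i$ for all but at most $p^{1-\varepsilon/2}$ regular items.*

With equal variances, Tukey's method uses a critical difference asymptotic to $2\sigma(2\log p)^{1/2}$. Its half-width is therefore asymptotic to $2W_i$, twice the optimum.

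Finally we remove normality and knowledge of the variances, under the moment conditions of Hall and Miller (2010). Let
$$
X_j=\theta_j+n^{-1}\sum_{k=1}^nQ_{kj},
$$
where all the $Q_{kj}$ are independent, and identically distributed for each $j$. Assume that, for positive constants $C_1,\dots,C_5$ with $C_2>2(C_1+1)$,
$$
p=O(n^{C_1}),\qquad EQ_{kj}=0,\qquad E|Q_{kj}|^{C_2}\le C_3,\qquad C_4\le EQ_{kj}^2\le C_5. \tag{3.3}
$$
Let $\sigma_j$ be the standard error of $X_j$, and let $\hat\sigma_j$ be its usual estimator. Put
$$
\Delta=e^{-\sqrt L},\qquad t_i=X_i+(z+\Delta)\hat\sigma_i,\qquad Y_j=(X_j-t_i)/\hat\sigma_j,
$$
and define
$$
\tilde U_i(\gamma)=1+\sup\{B(Y'):|Y_j'-Y_j|\le\Delta^2(1+|Y_j|)\text{ for all }j\ne i\}.
$$
If some $\hat\sigma_j=0$, take $\tilde U_i=p$.

**Theorem 5.** *Assume (3.3). Theorem 1 holds for $\tilde U_i$, with error probabilities at most $\gamma+o(1)$ uniformly in $\theta$. Under (3.1), for each fixed $u>0$,*
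$$
P_{G,\tau}(\tilde U_i\le r_i+u\rho)\ge\Phi(u\sigma/\sigma_i-z_\gamma)-o(1).
$$
*Theorem 4(a) also holds for $\tilde U_i$.*

These results have limits. They all assume independent errors. The second-order term in (3.2) concerns one-sided bounds and equal-tailed intervals. The constants in (2.3) and the power of $L$ in Theorem 2 have not been optimized, and we make no claim about performance for moderate $p$.

## 4. Properties in particular cases

**Example 1 (continued).** Let $\sigma_j\asymp n^{-1/2}$ and $\log p\asymp\log n$. Consider an item at depth $j$, meaning that $pG(\tau)=j$, where $1\le j\le p^{1-\varepsilon}$. Hall and Miller treat two types of tail.

Suppose first that $g(-x)\asymp x^{\beta+\alpha-1}\exp(-cx^\alpha)$ as $x\to\infty$. Then $|\tau|\asymp L^{1/\alpha}$, and
$$
\rho\asymp j/\nu_{\exp}^2,\qquad \nu_{\exp}=n^{1/4}(\log n)^{\{(1/\alpha)-1\}/2}.
$$
If instead $g(-x)\asymp x^{-\alpha-1}$, then
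$$
\rho\asymp j^{-1}(j/\nu_{\rm pol})^{2+1/\alpha},\qquad \nu_{\rm pol}=(n^{\alpha/2}p)^{1/(2\alpha+1)}.
$$

In both cases their condition for the first $j$ places to be correct is $j\rho\to0$. The flatness condition in (3.1) holds if $(\log g)'$ grows at most polynomially in the first case and is bounded in the second. Theorem 3 then gives the best attainable precision whenever $\rho\ge n^\varepsilon$. For light tails it is of order $j/\nu_{\exp}^2$ places. The quantity that determines how many ranks are correct thus also determines how precisely the deeper ranks can be known.

**Example 2 (continued).** Let all $\sigma_j=1$, let $G$ be the point mass at $0$, and fix $\tau<0$. Then $r_i=1$. Integrating $e^{-x^2/2}$ against $f_G-f_{G'}$ gives
$$
\int(1-e^{-\eta^2/4})\,dG'(\eta)\le2^{1/2}H(f_G,f_{G'}).
$$
Hence $G_\delta(t)\le(2\delta)^{1/2}/(1-e^{-t^2/4})$ for $t<0$. By Theorem 2(a), for each fixed $t<0$ we have $\hat U_i=O(p^{1/2}L^{7/2})$ with probability at least $\Phi(t-\tau-z_\gamma)-o(1)$.

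To analyze pairwise bounds, form $G'$ by moving mass $p^{-2/3}$ from $0$ to $\tau$. Since $H^2(f_G,f_{G'})=O(p^{-4/3})$, the law of the data changes by $o(1)$ in total variation. Fix $K>0$. Under $G'$, each competitor with $|X_j|\le K$ has conditional probability at least $c_Kp^{-2/3}$ of having true score $\tau$, independently of the others. So $\mathcal D$ can contain $p^{3/4}$ or more such competitors with probability at most $\gamma+o(1)$. This holds under $G'$, and hence under $G$. Since $K$ is arbitrary, every pairwise bound satisfies
$$
P_{G,\tau}\{U\le(1-\varepsilon)p\}\le\gamma+o(1).
$$

## 5. Technical arguments

Lemma 1 shows that the true configuration satisfies (2.3). Lemma 2 is the main step. It shows that any other solution of (2.3) can be spliced into the true one near the origin while changing the law of the data very little. Consequently, whatever our procedure fails to exclude is hard for any procedure to exclude, and this yields Theorem 2. Lemma 3 collects counting estimates. Lemma 4 combines the splice with Beurling's function to give the upper bound in Theorem 3. The matching lower bound replaces part of $G$ by a lattice distribution.

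A quantity is *negligible* if it is $O(p^{-c})$ for every $c>0$. The letter $C$ denotes a constant whose value may change. We use three standard facts.

First, $H^2$ is subadditive over sums of nonnegative functions, and its square root is a metric. Second, the total variation distance between $m$-fold products of $f$ and $f'$ is at most $m^{1/2}H(f,f')$. Third, suppose two models differ only in that $\theta_i$ equals $\tau$ in one and $t\ge\tau$ in the other. By the Neyman–Pearson lemma, every event $E$ satisfies
$$
P_\tau(E)\le\Phi\big[(t-\tau)/\sigma_i+\Phi^{-1}\{P_t(E)\}\big]. \tag{5.1}
$$
Here $E$ may involve the data and any further variables that are independent of $X_i$, given the other data, and whose joint law with those data is the same in both models.

**Lemma 1.** *Let $Y_1,\dots,Y_q$ be independent with continuous distributions. Let $\Lambda(I)$ and $V(I)$ be the mean and variance of $N(I)$. With probability at least $1-p^{-3}$,*
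$$
|N(I)-\Lambda(I)|\le\{10LV(I)\}^{1/2}+10L\qquad\text{for all intervals }I.
$$

*Proof.* Divide the line into $q$ intervals of $\Lambda$-mass 1. At most $p^2/2$ intervals $J$ are unions of consecutive cells. By Bernstein's inequality, each such $J$ satisfies
$$
|N(J)-\Lambda(J)|\le\{10LV(J)\}^{1/2}+10L/3
$$
except with probability $2p^{-5}$.

Any interval $I$ lies between two such intervals, the inner one possibly empty. Each differs from $I$ by $\Lambda$-mass at most 2, and so has variance at most $V(I)+2$. The lemma follows because $(20L)^{1/2}+10L/3+2\le10L$. ∎

*Proof of Theorem 1.* Condition on $X_i$, and let $\mu$ put unit mass at each point $(\theta_j-t_i)/\sigma_j$, $j\ne i$. By Lemma 1, $\mu\in\mathcal M(Y)$ with probability at least $1-p^{-3}$. Also $t_i\ge\theta_i$ with probability $1-\gamma+p^{-3}$. When both events occur,
$$
\hat U_i\ge1+\mu(-\infty,0]\ge r_i .
$$
The simultaneous statement follows from Bonferroni's inequality. ∎

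We now define the splice. Put $T=L^3$, $s=L^{9/4}$ and
$$
\chi(\eta)=\Phi\Big(\frac{T-\eta}{s}\Big)-\Phi\Big(\frac{-T-\eta}{s}\Big),\qquad
\psi_-=(1-\chi)1_{(-\infty,0]},\qquad \psi_+=(1-\chi)1_{(0,\infty)}.
$$
Let $\mu$ and $\mu'$ be nonnegative measures of mass $q$, and write
$$
\nu=\mu'-\mu,\qquad F=f_\mu+f_{\mu'}.
$$
We write $\chi\nu$ for the measure with density $\chi$ relative to $\nu$.

Since $T/s=L^{3/4}$, the function $\chi$ is negligible on $|\eta|\ge3T/2$. Therefore
$$
\int_{|x|>2T}|f_{\chi\nu}(x)|\,dx\quad\text{is negligible.} \tag{5.2}
$$
Moreover, $\psi_-(\eta)$ differs by a uniformly negligible amount from
$$
\Phi\{(-T-\eta)/s\}=EP_\eta(-\infty,W],\qquad W\sim N(-T,s^2-1).
$$
Hence
$$
\int\psi_-\,d\mu=E\Lambda_\mu(-\infty,W]+O(1), \tag{5.3}
$$
and the same holds for $\mu'$. There is a symmetric formula for $\psi_+$.

**Lemma 2.** *Let $x\in\mathbb R$ and $D\ge20L$. Suppose that*
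$$
\Big|\int_If_\nu\Big|\le\Big(20L\int_IF\Big)^{1/2}+D \tag{5.4}
$$
*for all intervals $I\subset[x-1,x+1]$. Then, for an absolute constant $C$,*
$$
F(x)\le C\{f_\mu(x)+L^{5/2}D\},\qquad
|f_{\chi\nu}(x)|\le CL^2\{f_\mu(x)^{1/2}+LD\}.
$$

*Proof.* Put $\ell=L^{-1/2}$. By considering separately $|x-\eta|\le2L^{1/2}$ and $|x-\eta|>2L^{1/2}$, we find that
$$
F(x+v)\le e^2\{F(x)+1\}\qquad\text{for real }|v|\le\ell.
$$
The function $S(w)=\int_x^{x+w}f_\nu$ is entire. Because $|f_\nu(v+\mathrm iy)|\le e^{y^2/2}F(v)$, we have $|S(w)|\le Cp$ on the disc $|w|\le\ell$. By (5.4), for real $|w|\le\ell$,
$$
|S(w)|\le C\xi,\qquad \xi=L^{1/4}F(x)^{1/2}+D.
$$

Let $S_k$ be the Taylor polynomial of $S$ at $0$ of degree $k=\lceil2L\rceil$. On $|w|\le\ell/2$ we have $|S-S_k|\le Cp2^{-k}\le C$. Thus $|S_k|\le C\xi$ on $[-\ell/2,\ell/2]$.

By Bernstein's lemma, a polynomial of degree $k$ that is bounded by 1 on $[-1,1]$ is bounded at any complex $w$ by
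$$
\{|w|+(1+|w|^2)^{1/2}\}^k\le e^{k|w|}.
$$
It follows that $|S(w)|\le C\xi$ for complex $|w|\le\ell/k$. Cauchy's estimate now gives
$$
|f_\nu(x+\mathrm iy)|\le C\{L^{7/4}F(x)^{1/2}+L^{3/2}D\}\qquad\text{for }|y|\le y_0=\ell/(2k).
$$
Taking $y=0$ and using $F\le2f_\mu+|f_\nu|$, we obtain the first assertion. Substituting it back gives
$$
|f_\nu(x+\mathrm iy)|\le CL^{7/4}\{f_\mu(x)^{1/2}+LD\}\qquad(|y|\le y_0). \tag{5.5}
$$

Next, $\chi(\eta)=\int e^{\mathrm iy\eta}\hat\chi(y)\,dy$, where $\hat\chi(y)=(\pi y)^{-1}\sin(Ty)\,e^{-s^2y^2/2}$. Also
$$
\int e^{\mathrm iy\eta}\phi(x-\eta)\,\nu(d\eta)=e^{\mathrm iyx-y^2/2}f_\nu(x+\mathrm iy),
$$
and the left side has modulus at most $p$. Therefore
$$
|f_{\chi\nu}(x)|\le\sup_{|y|\le y_0}|f_\nu(x+\mathrm iy)|\int|\hat\chi|+p\int_{|y|>y_0}|\hat\chi|.
$$
Here $\int|\hat\chi|\le C\{1+\log(T/s)\}\le CL^{1/4}$. The last term is negligible because $sy_0\ge L^{3/4}/C$. The second assertion now follows from (5.5). ∎

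*Proof of Theorem 2.* (a) Condition on $X_i$, and let $\mu$ be $q$ times the distribution of $\Theta_j-t_i$. The $Y_j$ are independent with density $f_\mu/q$. Suppose the event in Lemma 1 occurs, and let $\mu'\in\mathcal M(Y)$. The variances in Lemma 1 and in (2.3) are at most the corresponding means. So (5.4) holds for every interval, with $D=20L$.

Put $\mu_1=\mu+\chi\nu=\chi\mu'+(1-\chi)\mu$, which is nonnegative. By Lemma 2, at every point,
$$
(f_{\mu_1}^{1/2}-f_\mu^{1/2})^2\le\min\big(|f_{\chi\nu}|,\,f_{\chi\nu}^2/f_\mu\big)\le CL^4.
$$
To see this, use the first entry of the minimum when $f_\mu\le L^4$ and the second otherwise. With (5.2), this gives $H^2(f_{\mu_1},f_\mu)\le CL^7$.

We now adjust the masses on the two half-lines. Let $a_\pm=\int\psi_\pm\,d\mu$ and $a'_\pm=\int\psi_\pm\,d\mu'$. By (5.3), (5.4) and Jensen's inequality,
$$
|a'_\pm-a_\pm|\le C\{L(a_\pm+a'_\pm)\}^{1/2}+CL.
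$$
Hence $(\sqrt{a'_\pm}-\sqrt{a_\pm})^2\le CL$. Define
$$
\mu_2=\chi\mu'+(a'_-/a_-)\psi_-\mu+(a'_+/a_+)\psi_+\mu.
$$
If $a_\pm=0$, replace the corresponding term by an atom of mass $a'_\pm$ at $\pm1$.

The measure $\mu_2$ has mass $q$, and $\mu_2(-\infty,0]=\mu'(-\infty,0]$. By subadditivity, $H^2(f_{\mu_2},f_{\mu_1})\le CL$. Thus $H^2(f_{\mu_2/q},f_{\mu/q})\le CL^7/p$, and so
$$
\mu'(-\infty,0]\le qG_{\delta_p}(t_i).
$$
Taking the supremum over $\mu'$ gives $\hat U_i\le1+qG_{\delta_p}(t_i)$. Part (a) follows because $G_{\delta_p}$ is nondecreasing and $P(t_i\le t)=\Phi(t-\tau-z)$.

(b) Suppose $H^2(f_{G'},f_G)\le\delta$. Averaging (2.2) over the other true scores gives
$$
P_{G',t}(U\le u)\le\gamma+P\{1+\mathrm{Bin}(q,G'(t))\le u\}.
$$
Replacing $G'$ by $G$ changes the left side by at most $(m\delta)^{1/2}$. Let $G'(t)\to G_\delta(t)$ and apply (5.1).

(c) Since $\hat U_i\le p$, we may assume $u<p$. Let
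$$
t^*=\inf\{t:1+qG_{\delta_p}(t)>u\}<\infty.
$$
By (a), $P_{G,\tau}(\hat U_i\le u)\ge\Phi(t^*-\tau-z_\gamma)-o(1)$.

Take $t>\max(t^*,\tau)$. Choose $G'$ with $H^2(f_{G'},f_G)\le\delta_p$ such that $v=G'(t)$ satisfies $1+qv>u$. Put
$$
v'=\sin^2\min\{\pi/2,\ \arcsin\sqrt v+(L/p)^{1/2}\}.
$$
Rescale $G'$ on each side of $t$ so that $(-\infty,t]$ has mass $v'$; if $v=0$, place this mass at $t$. This changes $f_{G'}$ by at most $L/p$ in $H^2$. Hence $G_\delta(t)\ge v'$ for $\delta=2\delta_p+2L/p$.

The probability that $\mathrm{Bin}(q,v')<qv$ is zero if $v'=1$. Otherwise we use Chernoff's bound and the fact that Kullback–Leibler divergence dominates $H^2$. These show that the probability is at most
$$
\exp\big[-2q\{1-\cos(\sqrt{L/p})\}\big]=o(1).
$$
Also $m\delta=O(1/L)$. Thus (b) applies with $\varepsilon=o(1)$, uniformly. Letting $t\downarrow\max(t^*,\tau)$ gives
$$
P_{G,\tau}(U\le u)\le\Phi\{\max(t^*-\tau,0)-z_\gamma\}+o(1),
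$$
which proves (c). ∎

From now on assume (3.1). It implies that $\rho\le p$ for large $p$, so $L^{-1/2}=O(d)$. It also implies that $L^c=o(\rho^\varepsilon)$ for all $c,\varepsilon>0$.

If $|t-\tau|\le\sigma L^2$, then the densities of the variables $\eta_j=(\Theta_j-t)/\sigma_j$, $j\ne i$, have sum
$$
\sum_{j\ne i}\sigma_jg(t+\sigma_j\eta)=\rho\{1+o(L^{-1/2})\},\qquad\text{uniformly for }|\eta|\le5T. \tag{5.6}
$$
We also use the following consequence of Bernstein's inequality.

> **(B)** A sum of independent variables with values in $[0,C]$ and total mean $O(\rho L^3)$ lies within $L^3\rho^{1/2}$ of its mean, except with negligible probability.

Note that $L^3\rho^{1/2}=o(\rho d)$.

**Lemma 3.** *Let $x_j\le x_j'$ be nonrandom points within $\sigma L^2$ of $\tau$. Statements* (a) *and* (b) *hold outside an event of negligible probability.*

(a) *The number of $j\ne i$ with $x_j<\Theta_j\le x'_j$ is*
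$$
\{1+o(L^{-1/2})\}\,g(\tau)\sum_{j\ne i}(x_j'-x_j)+O(L^3\rho^{1/2}).
$$

(b) *At most $\rho$ indices $j\ne i$ have $X_j$ and $\Theta_j$ on opposite sides of $x_j$.*

(c) *Let $|x-\tau|\le\sigma L^2$ and $0\le a\le L$. For large $p$, given $X_j=x$, each of the events $\Theta_j\le x-a\sigma_j$ and $\Theta_j>x+a\sigma_j$ has probability at least $\phi(a+1)/6$.*

*Proof.* Parts (a) and (b) follow from (3.1) and (B). In (b) the mean count is
$$
\{1+o(1)\}\,\rho\int\Phi(-|\eta|)\,d\eta=\{(2/\pi)^{1/2}+o(1)\}\,\rho .
$$
For (c), the density of $X_j$ at $x$ is at most $2g(\tau)+\sigma_j^{-1}\phi(T)\le3g(\tau)$, because $\sigma g(\tau)\ge1/p$. Each of the two events contributes at least $\frac12g(\tau)\phi(a+1)$ to that density. ∎

**Lemma 4.** *Let $|t-\tau|\le\sigma L$ and $\omega\ge1$, and let $\mu$ put unit mass at each $\eta_j=(\Theta_j-t)/\sigma_j$, $j\ne i$. The following holds outside an event of negligible probability. Suppose $D\ge20L$, and $\mu'$ is a nonnegative measure of mass $q$ such that*
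$$
\Big|\int_If_\nu\Big|\le[20L\{V_\mu(I)+V_{\mu'}(I)\}]^{1/2}+D \tag{5.7}
$$
*for all intervals whose finite endpoints lie in $[-3T,3T]$. Then*
$$
\mu'(-\infty,0]\le M_i(t)+\{1+o(1)\}\frac{\pi\rho}{\omega}+CL^7(\rho^{1/2}+D)\,e^{(\omega+3)^2/2}.
$$

*Proof.* Beurling's function $\mathsf B$ is entire of exponential type $2\pi$, and is real and bounded on $\mathbb R$. It satisfies $\mathsf B\ge\operatorname{sgn}$ and $\int(\mathsf B-\operatorname{sgn})=1$; see Vaaler (1985). Therefore
$$
b(\eta)=\tfrac12\{1+\mathsf B(-\omega\eta/2\pi)\}
$$
is bounded, has spectrum in $[-\omega,\omega]$, and satisfies
$$
b\ge1_{(-\infty,0]},\qquad \int(b-1_{(-\infty,0]})=\pi/\omega .
$$
Since $\mu'$ is nonnegative,
$$
\nu(-\infty,0]\le\int(b-1_{(-\infty,0]})\chi\,d\mu+\int\psi_-\,d\nu+\int b\chi\,d\nu. \tag{5.8}
$$
We bound the three terms in turn.

By (5.6) and (B), outside an event of negligible probability, the first term is at most $\{1+o(1)\}\pi\rho/\omega+L^3\rho^{1/2}$. In the same way $\mu[-3T,3T]\le7T\rho$, and so $f_\mu\le C\rho L^3$ on $[-2T,2T]$. Condition (5.7) implies (5.4) for $|x|\le2T$. Lemma 2 and (5.2) therefore give
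$$
F\le C(\rho L^3+L^{5/2}D)\ \text{ on }[-2T,2T],\qquad
\int|f_{\chi\nu}|\le CL^7(\rho^{1/2}+D). \tag{5.9}
$$

For the second term, note that $\Phi(1-\Phi)\le2\phi$. Hence
$$
V_\mu(-\infty,w]+V_{\mu'}(-\infty,w]\le2F(w).
$$
The event $|W|>2T$ has negligible probability. So (5.3), (5.7) and (5.9) bound the second term by $CL^2(\rho^{1/2}+D)$.

For the third term, choose a smooth function $\zeta$ that equals 1 on $[-\omega-1,\omega+1]$ and vanishes outside $[-\omega-2,\omega+2]$, with $|\zeta|,|\zeta'|\le2$. Let $\Xi$ have Fourier transform $\hat\Xi(y)=\zeta(y)e^{y^2/2}$. Then $b=b*\Xi*\phi$, and
$$
\|\Xi\|_1\le C(\|\hat\Xi\|_2+\|\hat\Xi'\|_2)\le Ce^{(\omega+3)^2/2}.
$$
The third term equals $\int(b*\Xi)f_{\chi\nu}$, so (5.9) bounds it as required. Finally, $\mu(-\infty,0]=M_i(t)$. ∎

Apply Lemma 1 conditionally on the true scores. With probability at least $1-p^{-3}$, every $\mu'\in\mathcal M(Y)$ satisfies (5.7) with $D=20L$. Fix $\varepsilon\in(0,\frac12)$ and take $\omega^2=(1-\varepsilon)\log\rho$. The last term in Lemma 4 is then $\rho^{1-\varepsilon/2+o(1)}=o(\rho d)$. Hence, conditionally on any value of $X_i$ for which $|t_i-\tau|\le\sigma L$,
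$$
\hat U_i\le1+M_i(t_i)+(1+\varepsilon)\rho d\qquad\text{with probability }1-O(p^{-3}). \tag{5.10}
$$

*Proof of Theorem 3.* (a) We first show that $\hat U_i$ attains the right side of (3.2). Let
$$
t_0=\tau+\sigma\{u-(1+2\varepsilon)d\}.
$$
By Lemma 3(a), $M_i(t_0)-M_i(\tau)=\rho\{u-(1+2\varepsilon)d+o(d)\}$. So by (5.10), $\hat U_i\le r_i+u\rho$ whenever $t_i\le t_0$, apart from an event of probability $O(p^{-3})$. The probability that $t_i\le t_0$ is $\Phi\{(t_0-\tau)/\sigma_i-z\}$, and $z=z_\gamma+O(p^{-3})$. Since $\varepsilon$ is arbitrary, this gives the required lower bound on the probability.

For the converse, fix $\varepsilon\in(0,\frac14)$ and put
$$
t=\tau+\sigma\{u-(1-3\varepsilon)d\},\qquad \omega^2=(1+\varepsilon)\log\rho,\qquad \kappa=2\pi/\omega.
$$
Then $t>\tau$ for large $p$. We use three distributions:

- $\lambda$ is $N(0,L^2)$;
- $\lambda_0$ is $\lambda$ conditioned on $[-T,T]$;
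- $\lambda_1$ is the distribution on $\kappa\mathbb Z$ with masses proportional to $\exp(-\eta^2/2L^2)$.

Write $v=L^2/(1+L^2)$. Poisson summation gives
$$
\frac{f_{\lambda_1}(x)}{f_\lambda(x)}=c^{-1}\sum_{l\in\mathbb Z}e^{\mathrm il\omega vx-l^2\omega^2v/2},\qquad
c=\sum_{l\in\mathbb Z}e^{-l^2\omega^2L^2/2},
$$
where $c-1$ is negligible. Since $\omega^2(1-v)\to0$, the ratio is $1+O(e^{-\omega^2/2})$ uniformly in $x$. Also $H^2(f_\lambda,f_{\lambda_0})$ is negligible. Thus
$$
H^2(f_{\lambda_0},f_{\lambda_1})\le C\rho^{-1-\varepsilon}. \tag{5.11}
$$

By (3.1), for large $p$ the law of $\eta_j=(\Theta_j-t)/\sigma_j$ is a mixture that contains $\lambda_0$ with weight
$$
w_j=(1-\varepsilon)(2\pi)^{1/2}L\sigma_jg(\tau).
$$
Generate the scores from these mixtures, and let $J$ be the set of indices drawn from $\lambda_0$. Call this model $\mathbb Q_0$. Let $\mathbb Q_1$ be the same model with $\lambda_1$ in place of $\lambda_0$. Under both, (B) gives
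$$
|J|=\{1-\varepsilon+o(1)\}(2\pi)^{1/2}L\rho .
$$
Define
$$
K=1+\#\{j\notin J\cup\{i\}:\Theta_j\le t\}+\tfrac12|J|+(1-2\varepsilon)\rho d.
$$
Condition on $J$ and on the scores outside $J$, and apply (5.11). For a common value of $\theta_i$, the laws of $(X,K)$ under the two models differ in total variation by at most
$$
C(L\rho^{-\varepsilon})^{1/2}=o(d).
$$

The next two conclusions hold outside events of negligible probability.

Under $\mathbb Q_0$ with $\theta_i=\tau$, the symmetry of $\lambda_0$, together with (B) and Lemma 3(a), gives
$$
r_i+u\rho=1+M_i(t)+\{1-3\varepsilon+o(1)\}\rho d=K-\{\varepsilon+o(1)\}\rho d<K.
$$

Under $\mathbb Q_1$ with $\theta_i=t$, we use
$$
\lambda_1(-\infty,0]=\tfrac12+\tfrac12\lambda_1\{0\},\qquad \lambda_1\{0\}=\frac{\kappa}{c(2\pi)^{1/2}L}.
$$
These give
$$
r_i=K+\Big\{\frac{1-\varepsilon}{(1+\varepsilon)^{1/2}}-(1-2\varepsilon)+o(1)\Big\}\rho d>K.
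$$

Now let $U$ be honest. Under $\mathbb Q_1$ with $\theta_i=t$, the event $U\le K$ has probability at most $\gamma+o(d)$. By the total variation bound, the same is true under $\mathbb Q_0$ with $\theta_i=t$. By (5.1),
$$
P_{G,\tau}(U\le r_i+u\rho)\le\Phi\{(t-\tau)/\sigma_i-z_\gamma+o(d)\},
$$
uniformly in $U$. Since $\varepsilon$ is arbitrary, (a) follows.

(b) Put $a=(1-\varepsilon/2)(2\log\rho)^{1/2}$ and
$$
\mathcal S=\{j\ne i:X_j\le\tau+a\sigma_j\}.
$$
Given the data and any randomization, the $\Theta_j$ are independent. By Lemma 3(c) and the monotone likelihood ratio property, each $j\in\mathcal S$ has conditional probability at least $\rho^{-1+\varepsilon/2}$ of satisfying $\Theta_j\le\tau$, for large $p$.

If $|\mathcal D\cap\mathcal S|\ge\rho$, then $\mathcal D$ contains such an item with conditional probability at least $1-\exp(-\rho^{\varepsilon/2})$. Hence
$$
P(|\mathcal D\cap\mathcal S|\ge\rho)\le\gamma+o(1).
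$$
On the complementary event, $U\ge1+|\mathcal S|-\rho$. By Lemma 3(a) and (b), with probability tending to 1,
$$
1+|\mathcal S|-r_i=\{1+o(1)\}a\rho .
$$
This proves (b). ∎

*Proof of Theorem 4.* Condition on item $i$, and suppose $X_i$ lies within $\sigma L$ of a point $\tau\in A$. For any given $a$ with $a\asymp L^{1/2}$, Lemma 3(a) and (b) show that
$$
1+M_i(X_i+a\sigma_i)-\hat r_i=\{1+o(1)\}\,p\,\sigma_ig(\tau)\,a, \tag{5.12}
$$
except with negligible probability. Also $\max_j|Z_j|\le L^{2/3}$, except with negligible probability.

(a) At level $\gamma/p$ we have $z\sim(2L)^{1/2}$. Combine (5.10) and (5.12), with $\tau=\Theta_i$ and $a=z$, and sum the exceptional probabilities over $i$.

(b) Let $A^+$ be the set of points at distance less than $\sigma L$ from $A$. Put $a=(1-\varepsilon/2)(2L)^{1/2}$, and define the data-dependent set
$$
\mathcal S=\big\{i:X_i\in A^+,\ U_i-\hat r_i<(1-3\varepsilon/4)\,p\,\sigma_ig(X_i)(2L)^{1/2}\big\}.
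$$
By (5.12), outside an event of negligible probability, every $i\in\mathcal S$ with $\Theta_i>X_i+a\sigma_i$ satisfies
$$
r_i\ge1+M_i(X_i+a\sigma_i)>U_i .
$$
Given the data and any randomization, the events $\Theta_i>X_i+a\sigma_i$ are independent. By Lemma 3(c), for $i\in\mathcal S$ and large $p$, each has probability at least $p^{-1+2\varepsilon/3}$.

If $|\mathcal S|\ge p^{1-\varepsilon/2}$, at least one of them occurs with conditional probability at least $1-\exp(-p^{\varepsilon/6})$. Simultaneous honesty therefore gives
$$
P(|\mathcal S|\ge p^{1-\varepsilon/2})\le\gamma+o(1).
$$
With probability tending to 1, every regular item has $X_i\in A^+$ and $g(X_i)=\{1+o(1)\}g(\Theta_i)$. The regular items outside $\mathcal S$ then satisfy the stated bound. ∎

*Proof of Theorem 5.* We use two known inequalities for independent, identically distributed, centered variables $\xi_1,\dots,\xi_n$.

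First, for $r>2$ they can be coupled with independent centered normal variables $\xi'_k$ of the same variance so that
$$
E\Big|\sum_k(\xi_k-\xi_k')\Big|^r\le C_r\,nE|\xi_1|^r
$$
[Sakhanenko (1985)]. Second, if $E|\xi_1|^r\le C$ for some $r>1$, then
$$
P\Big(\Big|\sum_k\xi_k\Big|>x\Big)\le C'nx^{-r}+2e^{-x^2/(C'n)}
$$
[von Bahr and Esseen (1965) for $r\le2$; Fuk and Nagaev (1971) for $r>2$].

Apply the first inequality to each item separately, with $r=C_2$. Apply the second to the centered squared errors, with $r=C_2/2$. Note that $\Delta^{-1}=n^{o(1)}$ and $pn^{1-C_2/2}=O(n^{-c})$ for some $c>0$. We obtain independent standard normal variables $Z_j$ for which the event
$$
\mathcal C=\big\{|X_j-\theta_j-\sigma_jZ_j|\le\Delta^2\sigma_j\ \text{ and }\ |\hat\sigma_j/\sigma_j-1|\le\Delta^2\ \text{ for all }j\big\}
$$
has probability $1-o(1)$. This probability does not depend on $\theta$.

Put $Y^0_j=(\theta_j+\sigma_jZ_j-t_i)/\sigma_j$. Given item $i$, these variables are distributed as in the normal model. On $\mathcal C$, for large $p$,
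$$
|Y_j^0-Y_j|\le\Delta^2(1+|Y_j|),\qquad 0\le\frac{t_i-\theta_i}{\sigma_i}-Z_i-z\le2\Delta.
$$
Thus $\tilde U_i\ge1+B(Y^0)$ on $\mathcal C$. The proof of Theorem 1 now applies, with a single additional error $P(\mathcal C^c)$.

It remains to bound $\tilde U_i$ from above. Condition on item $i$, with $|t_i-\tau|\le\sigma L$. On $\mathcal C$, every $Y'$ in the definition of $\tilde U_i$ satisfies
$$
|Y'_j-Y_j^0|\le3\Delta^2(1+|Y_j^0|).
$$
So $Y_j'$ and $Y_j^0$ can be separated by a point $x\in[-3T,3T]$ only if $|Y_j^0-x|\le\Delta$.

Cover $[-4T,4T]$ by at most $p$ intervals of length $\Delta$. By (5.6) and (B), except with negligible probability, each contains at most $2\Delta\rho+L^3\rho^{1/2}$ of the $Y_j^0$. Combining this with Lemma 1, we see that every $\mu'\in\mathcal M(Y')$ satisfies (5.7) with
$$
D=C(\Delta\rho+L^3\rho^{1/2}).
$$
Now $L^7(\rho^{1/2}+D)=o(\rho)$. Apply Lemma 4 with $\omega$ fixed but arbitrarily large. For each $\varepsilon>0$, it gives
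$$
\tilde U_i\le1+M_i(t_i)+\varepsilon\rho
$$
on $\mathcal C$, apart from an event of probability $O(p^{-3})$. This replaces (5.10), and the assertion about $P_{G,\tau}(\tilde U_i\le r_i+u\rho)$ follows as in the first part of the proof of Theorem 3(a).

For the simultaneous assertion, apply Lemma 3(a) and (b) to the normal scores at the thresholds $X_i-\Delta^2\sigma_j$. On $\mathcal C$, except with negligible probability, they give $\hat r_i\ge1+M_i(X_i)-2\rho$. Also $M_i(t_i)-M_i(X_i)=\{1+o(1)\}W_i$ by Lemma 3(a). Summing the exceptional probabilities over $i$ completes the proof. ∎

## References

Al Mohamad, D., Goeman, J. J. and van Zwet, E. W. (2022). Simultaneous confidence intervals for ranks with application to ranking institutions. *Biometrics* **78** 238–247. Preprint arXiv:1812.05507.

Brennan, J., Vinayak, R. K. and Jamieson, K. (2020). Estimating the number and effect sizes of non-null hypotheses. *Proc. 37th ICML*. arXiv:2002.07297.

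Cai, T. T., Jin, J. and Low, M. G. (2007). Estimation and confidence sets for sparse normal mixtures. *Ann. Statist.* **35** 2421–2449.

Carroll, R. J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. *J. Amer. Statist. Assoc.* **83** 1184–1186.

Chandra, O. and Xie, M. (2025). Finite-sample valid rank confidence sets for a broad class of statistical and machine learning models. arXiv:2512.00316.

Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. *Ann. Statist.* **19** 633–667.

Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

Goldstein, H. and Spiegelhalter, D. J. (1996). League tables and their limitations: statistical issues in comparisons of institutional performance. *J. Roy. Statist. Soc. A* **159** 385–443.

Gu, J. and Koenker, R. (2023). Invidious comparisons: ranking and selection as compound decisions. *Econometrica* **91** 1–41.

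Hall, P. and Miller, H. (2009). Using the bootstrap to quantify the authority of an empirical ranking. *Ann. Statist.* **37** 3929–3959.

Hall, P. and Miller, H. (2010). Modeling the variability of rankings. *Ann. Statist.* **38** 2652–2677.

Hung, K. and Fithian, W. (2019). Rank verification for exponential families. *Ann. Statist.* **47** 758–782.

Ignatiadis, N. and Wager, S. (2022). Confidence intervals for nonparametric empirical Bayes analysis. *J. Amer. Statist. Assoc.* **117** 1149–1166.

Kim, I. and Ramdas, A. (2025). Locally minimax optimal confidence sets for the best model. arXiv:2503.21639.

Klein, M., Wright, T. and Wieczorek, J. (2020). A joint confidence region for an overall ranking of populations. *J. Roy. Statist. Soc. C* **69** 589–606.

Mogstad, M., Romano, J. P., Shaikh, A. M. and Wilhelm, D. (2024). Inference for ranks with applications to mobility across neighbourhoods and academic achievement across countries. *Rev. Econ. Stud.* **91** 476–518.

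Neuhof, B. and Benjamini, Y. (2026). Quantifying ranking uncertainty in LLM benchmarks. arXiv:2607.16259.

Rivera, C. and Walther, G. (2013). Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics. *Scand. J. Statist.* **40** 752–769.

Sakhanenko, A. I. (1985). Estimates in an invariance principle. *Trudy Inst. Mat. (Novosibirsk)* **5** 27–44.

Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* **12** 183–216.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.

Xie, M., Singh, K. and Zhang, C.-H. (2009). Confidence intervals for population ranks in the presence of ties and near ties. *J. Amer. Statist. Assoc.* **104** 775–788.
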